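\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Thin films of arbitrary monotone rheology]{Long-time behaviour and the no-slip paradox for thin films of arbitrary monotone rheology}
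\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin capillary film of a generalised Newtonian fluid on a no-slip bottom obeys the equation $u_t+(u^2\Phi(uu_{xxx}))_x=0$, where the monotone function $\Phi$ encodes the rheology. We treat this equation without growth conditions on $\Phi$, allowing a yield stress, and for all non-negative initial values of finite energy. We construct global weak solutions and prove that they converge to a single steady state. Their behaviour is governed by the integral $I(a)=\int_a^\infty d\tau/\Phi(\tau)$. If it diverges at infinity, the support of every weak solution is constant in time. If it converges, every solution with zero contact angle is within distance $a$ of the flat film after time $C_0I(a/C_0)$, where $C_0$ is an absolute constant. The time needed to wet a dry interval is bounded from below by the same integral, with constants that do not depend on the fluid. In particular, shear-thinning removes the no-slip paradox if and only if the viscosity satisfies $\int^\infty\mu(\epsilon)\,d\epsilon/\epsilon<\infty$.
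\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

\subsection{Aim of the paper}
Does a thin liquid film level out, and how fast? Can its contact line move if the fluid sticks to the bottom? Both answers depend on the rheology, and so far they have been sought one constitutive law at a time. We address the two questions for all monotone laws at once and for initial values of arbitrary size.

In the lubrication approximation, the height $u=u(t,x)\ge0$ of a film that is driven by surface tension and does not slip satisfies
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t+\bigl(u^2\,\Phi(uu_{xxx})\bigr)_x=0, & t>0,\ x\in\Omega,\\
u_x=u^2\,\Phi(uu_{xxx})=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x), & x\in\Omega.
\end{cases}
\end{equation}
The quantity $\tau=uu_{xxx}$ is the shear stress at the bottom. Our only assumption on the fluid is that
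\begin{equation}\label{eq:Phi}
\Phi\colon\R\to\R\quad\text{is continuous, odd, non-decreasing and unbounded.}
\end{equation}
Newtonian fluids correspond to $\Phi(\tau)=\tau$, power-law fluids to $\Phi(\tau)=|\tau|^{\alpha-1}\tau$, and Ellis fluids to $\Phi(\tau)=\tau+b|\tau|^{\alpha-1}\tau$. For a fluid with a yield stress, $\Phi$ vanishes near the origin. The class \eqref{eq:Phi} is invariant under rescaling of $x$ and $u$, so we assume throughout that
\[
\Omega=(0,1),\qquad u_0\in H^1(\Omega),\qquad u_0\ge0,\qquad \int_\Omega u_0\,dx=1.
\]

\subsection{Main results of the paper -- Convergence to equilibrium and a sharp criterion for contact-line motion}
Define
\[
I(a)=\int_a^\infty\frac{d\tau}{\Phi(\tau)}\in(0,\infty],\qquad a\ge0,
\]
and consider the Dini-type condition
\begin{equation}\label{eq:D}\tag{D}
I(a)<\infty\quad\text{for some }a>0.
\end{equation}
We work with weak solutions of bounded energy and finite dissipation. If \eqref{eq:D} fails, we call all of them \textbf{admissible}. If \eqref{eq:D} holds, a condition at the contact line is needed, and admissible solutions are those that have zero contact angle and satisfy the energy inequality; see Definition~\ref{def:weak}.

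\begin{theorem*}
For every $\Phi$ and every $u_0$ as above, problem \eqref{eq:PDE} has a global admissible weak solution. Every such solution has the following properties.
\begin{itemize}
\item[(i)] As $t\to\infty$, $u(t)$ converges uniformly to a single steady state.
\item[(ii)] If \eqref{eq:D} fails, then $\supp u(t)=\supp u_0$ for all $t\ge0$.
\item[(iii)] If \eqref{eq:D} holds, then, for every $a\ge0$,
\[
\|u_x(t)\|_{L_2(\Omega)}\le a\qquad\text{for all }t\ge C_0\,I(a/C_0),
\]
where $C_0$ depends neither on $u_0$ nor on $\Phi$.
\item[(iv)] If $u_0$ vanishes on $(b_1-3L,b_2+3L)$, $L>0$, and $\int_{b_1}^{b_2}u(T)\,dx\ge m>0$, then
\[
T\ge I(C)/C.
\]
The constant $C$ depends on $L$, $m$ and a bound for the energy and the total dissipation, but not on $\Phi$.
\end{itemize}
\end{theorem*}

Under \eqref{eq:D}, statement (iii) eventually bounds the height independently of $u_0$, so every sufficiently narrow droplet spreads. Hence \textbf{the no-slip paradox occurs precisely when \eqref{eq:D} fails}. Statements (iii) and (iv) enclose the time needed to cover a dry interval between $I(C)/C$ and $CI(1/C)$, uniformly over all fluids.

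Our starting point is the work of Jansen, Lienstromberg and Nik \cite{JLN}. For initial values close to a positive constant, they prove convergence in finite time for shear-thickening power-law fluids, at a polynomial rate for shear-thinning ones, and at an exponential rate for Ellis fluids. For shear-thinning power laws, Ansini and Giacomelli \cite{AG04} construct global non-negative solutions and prove that they converge to their mean; strong solutions with a moving contact line are obtained for $\alpha>2$ in \cite{GLN}. Gladbach, Jansen and Lienstromberg \cite{GJL} prove global existence for all power laws, and convergence to the flat film below an energy threshold. Positive Newtonian films stay positive, by a recent result of Hilder and Jansen \cite{HJ}. When \eqref{eq:D} fails, every array of parabolic droplets is a stationary admissible solution, so the possible limits form an infinite-dimensional set. We are not aware of an earlier convergence theorem for general data in this regime, whether the fluid is Newtonian or shear-thickening.

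The no-slip paradox goes back to Huh and Scriven \cite{HS}, and shear-thinning has been studied as a remedy in \cite{WS,King,AG02}. For $u_t+(u^nu_{xxx})_x=0$, whose weak theory begins with \cite{BF}, Beretta, Bertsch and Dal Passo \cite{BBD} proved that the support is constant for $n\ge4$ and conjectured the same for $n\ge3$; see also \cite{BP}. Kn\"upfer, Roodenburg and Vel\'azquez \cite{KRV} have proved the conjecture for limits of positive approximations, and for weak solutions that obey an additional entropy, slope or H\"older bound. Another conditional result is in \cite{TC}. It is asked in \cite{KRV} whether such a bound is needed. The case $\Phi(\tau)=\tau$ of (ii) shows that it is not needed for $n=3$.

The entropy estimates of the Newtonian theory use that the flux is linear in $u_{xxx}$, and they are not available for \eqref{eq:PDE}. We use instead that the stress is a derivative,
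\[
\tau=P_x,\qquad P=uu_{xx}-\tfrac12u_x^2.
\]
On a wedge of slope $S$ we have $P=-S^2/2$, while $P\ge0$ at a positive local minimum. So a wedge either reaches the bottom or carries a total force of order $S^2$. In the second case, moving it should cost an energy of order $S^2$ per unit length. The difficulty is that the force may be spread over arbitrarily many length scales, in a way that changes with time. We construct a corrected position of the edge in which every scale is weighted by the force acting on it, and bound its speed by the dissipation with constants independent of $\Phi$ (Proposition~\ref{prop:edge}). This estimate underlies (i), (ii) and (iv).

We do not address uniqueness. Nor do we identify the limit in (i) in general. In particular, it remains open whether a positive shear-thickening film of large energy can rupture and end up as an array of droplets.

\subsection{Shear-dependent fluids and condition (D)}
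Let the shear rate $\epsilon$ be an odd, non-decreasing and unbounded function $\Gamma$ of the shear stress. At height $z$ the stress equals $(u-z)u_{xxx}$. Integrating twice in $z$ gives the flux in \eqref{eq:PDE} with $\Phi(\tau)=\int_0^1s\,\Gamma(s\tau)\,ds$. This function satisfies \eqref{eq:Phi}, and $\frac38\Gamma(\tau/2)\le\Phi(\tau)\le\frac12\Gamma(\tau)$ for $\tau\geq0$. If the stress is written as $\mu(\epsilon)\epsilon$, Fubini's theorem shows that
\[
\eqref{eq:D}\quad\Longleftrightarrow\quad\int_1^\infty\mu(\epsilon)\,\frac{d\epsilon}{\epsilon}<\infty.
\]

\noindent\textbf{\textsc{Power-law fluids.}} For $\alpha>1$ we obtain $\|u_x(t)\|_{L_2(\Omega)}\le C_\alpha t^{-1/(\alpha-1)}$ for all initial values. For $\alpha<1$ the support is constant and the solution converges. If the limit is flat, it is reached in finite time (Theorem~\ref{thm:convergence}).

\smallskip
\noindent\textbf{\textsc{Ellis fluids.}} For $\alpha>1$ we have $I(a)=\frac1{\alpha-1}\log\bigl(1+b^{-1}a^{1-\alpha}\bigr)$. Thus all admissible solutions converge exponentially. As $b\searrow0$, the time needed to cover a dry interval is of exact order $\log(1/b)$.

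\smallskip
\noindent\textbf{\textsc{Other fluids.}} Contact lines are pinned for Bingham fluids and for Carreau fluids with a positive viscosity at infinite shear. They can move for shear-thinning Herschel--Bulkley fluids; see \cite{JSB} for the modelling of such droplets. It is not enough that the viscosity tends to zero: if $\mu(\epsilon)\sim(\log\epsilon)^{-\gamma}$, then \eqref{eq:D} holds only for $\gamma>1$. Finally, if $\int_0^\infty\mu(\epsilon)\,d\epsilon/\epsilon<\infty$, then every film is exactly flat after a time that does not depend on $u_0$.

\subsection{Outline of the paper}
Section~\ref{sec:framework} fixes the notion of solution. Global existence is proved in Section~\ref{sec:existence}, and statement (iii) in Section~\ref{sec:decay}. Section~\ref{sec:rigidity} contains the estimate for the motion of an edge. We deduce (i) from it in Section~\ref{sec:convergence}, and (ii) and (iv) in Section~\ref{sec:paradox}. The appendix identifies the limit flux in the existence proof.

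%=====================================================================
\section{Functional Framework}\label{sec:framework}

Film heights are extended from $\Omega$ to even, $2$-periodic functions on $\R$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants. We put $\tau=uu_{xxx}$ on $\{u>0\}$ and $\tau=0$ elsewhere, and write $j=u^2\Phi(\tau)$ for the flux. For an interval $B\subset\R$ and a time interval $J$, the \textbf{energy} and the \textbf{dissipation} are
\[
E[u]=\frac12\int_\Omega u_x^2\,dx,\qquad D_B=\int_Bu\,\tau\,\Phi(\tau)\,dx,\qquad D=D_\Omega,\qquad \Dcal(J\times B)=\int_JD_B\,dt.
\]

\begin{definition}\label{def:weak}
A \textbf{weak solution} to \eqref{eq:PDE} is a non-negative function $u\in C([0,\infty)\times\R)$, even and $2$-periodic in $x$, with $u(0)=u_0$ and $u_{xxx}\in L_{1,\loc}(\{u>0\})$, such that
\[
\sup_{t\ge0}E[u](t)+\int_0^\infty D\,dt<\infty
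\]
and $u_t+j_x=0$ in the sense of distributions on $(0,\infty)\times\R$.

If \eqref{eq:D} fails, every weak solution is \textbf{admissible}. If \eqref{eq:D} holds, a weak solution is admissible if $u(t)\in C^1(\R)$ for almost every $t$ and
\begin{equation}\label{eq:EDI}
E[u](t)+\int_s^tD\,dt'\le E[u](s),\qquad t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$.
\end{definition}

The monotonicity of $\Phi$ gives
\begin{gather}
|\Phi(\tau_1)|\,|\tau_2|\le\tau_1\Phi(\tau_1)+\tau_2\Phi(\tau_2),\qquad\tau_1,\tau_2\in\R,\label{eq:mono}\\
|\Phi(\tau)|\le\Phi(\lambda)+\lambda^{-1}\tau\Phi(\tau),\qquad\lambda>0.\label{eq:flux}
\end{gather}
By \eqref{eq:flux} the flux is locally integrable. Mass is conserved, and therefore $|u-1|\le\|u_x\|_{L_2(\Omega)}$. The function $M(t,x)=\int_0^xu(t,y)\,dy$ satisfies $M_x=u$ and $M_t=-j$.

Let $\tau_*=\max\{\tau;\ \Phi(\tau)=0\}$ be the yield stress. A \textbf{steady state} is a non-negative $v\in H^1(\Omega)$ with $|vv'''|\le\tau_*$ on $\{v>0\}$. If $\tau_*=0$, then either $v$ is constant, or $v$ is a concave parabola on each component of $\{v>0\}\subset\R$.

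We need to measure how far a function is from a parabola. For a compact interval $B$, let $\dist_B(v)$ be the distance in $L_\infty(B)$ from $v$ to the polynomials of degree at most two. Let $\Tcal(B)$ be the set of smooth functions $\eta$ supported in $B$ with $|\eta'|\le|B|^{-2}$, and let $\Tcal_0(B)$ consist of those that are orthogonal to $1,x,x^2$. Set
\[
[v]_B=\sup\Bigl\{|Q|^{-1/2}\Bigl|\int v\eta\,dx\Bigr|;\ Q\subset B\text{ a compact interval},\ \eta\in\Tcal_0(Q)\Bigr\}.
\]
The following lemma is a variant of Campanato's characterisation of H\"older spaces \cite{Cam}.

\begin{lemma}\label{lem:campanato}
For $v\in C(B)$ we have
\[
\dist_B(v)\le C|B|^{1/2}[v]_B,\qquad\|v\|_{L_\infty(B)}\le C|B|^{1/2}[v]_B+C\sup_{\eta\in\Tcal(B)}\Bigl|\int v\eta\,dx\Bigr|.
\]
If $v\in W^3_1(B)$, then $\dist_B(v)\le|B|^2\int_B|v'''|\,dx$ and $[v]_B\le|B|^{3/2}\int_B|v'''|\,dx$.
\end{lemma}

\begin{proof}
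Choose three test functions on $(0,1)$ that are dual to $1,x,x^2$. By rescaling, they define for each interval $Q$ a projection $\Pi_Q$ onto the quadratic polynomials. If $Q'$ is one half of $Q$ and $x\in Q$, then $(\Pi_Qv-\Pi_{Q'}v)(x)=C\int v\eta$ with some $\eta\in\Tcal_0(Q)$. Summing over dyadic intervals that shrink to $x$ gives $|v-\Pi_Bv|\le C|B|^{1/2}[v]_B$ on $B$, and the first two estimates follow. The other two follow from Taylor's formula, since $|\int v\eta|\le\dist_Q(v)$ for $\eta\in\Tcal_0(Q)$.
\end{proof}

%=====================================================================
\section{Global Existence for Arbitrary Monotone Rheology}\label{sec:existence}

\begin{theorem}[Global existence]\label{thm:existence}
Problem \eqref{eq:PDE} has an admissible weak solution that satisfies \eqref{eq:EDI} with $s=0$.
\end{theorem}

\subsection{A Slope Estimate}
The next lemma replaces the integral inequalities of Bernis \cite{Ber}. It can be read as a form of Voinov's relation \cite{Voi} between slope and speed that holds for every $\Phi$.

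\begin{lemma}\label{lem:slope}
Let $v\in C^1(\R)$ be even and $2$-periodic, with $v\ge\sigma\ge0$ and $v\in W^3_{1,\loc}(O)$, where $O=\{v>\sigma\}$. On $O$ put $\tau=vv'''$ and $P=vv''-\frac12(v')^2$, and let $D=\int_{O\cap\Omega}v\tau\Phi(\tau)\,dx$. Let $H,\lambda>0$.
\begin{itemize}
\item[(i)] If $P\le-\lambda^2$ and $v\le H$ at some point of $O$, and if $I(\lambda^3/8H)<\infty$, then
\[
\lambda^5\le64\,D\,I\Bigl(\frac{\lambda^3}{8H}\Bigr).
\]
\item[(ii)] With $P_-=\max\{-P,0\}$, we have everywhere
\[
(v')^2\le2\sup_{O\cap\{v\le H\}}P_-+\frac vH\,\|v'\|_{L_\infty}^2.
\]
In particular, $\|v'\|_{L_\infty}^2\le2\sup_OP_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $v'=0$ outside $O$ and at the integers. On $O$ we have
\begin{equation}\label{eq:P}
P'=\tau,\qquad(\sqrt v)''=\frac{P}{2v^{3/2}},\qquad\Bigl(\frac{(v')^2}{v}\Bigr)'=\frac{2v'P}{v^2}.
\end{equation}

\step{(i)} Let $x_0$ be the given point and $H_0=v(x_0)$. By reflection we may assume $v'(x_0)\le0$. Let $(x_0,x_1)\subset O$ be the maximal interval on which $P<-\lambda^2/2$. There $\sqrt v$ is strictly concave, so $v'<0$ and the interval contains no integer. The last identity in \eqref{eq:P} gives
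\[
(v')^2\ge\lambda^2w^2\quad\text{on }[x_0,x_1],\qquad w=\sqrt{1-v/H_0}.
\]
Hence $v'(x_1)\ne0$. It follows that $x_1\in O$ and $P(x_1)=-\lambda^2/2$, so that $\int_{x_0}^{x_1}|\tau|\,dx\ge\lambda^2/2$. Moreover $w'\ge\lambda/2H_0$ and $w\le1$, whence
\[
v(x)\ge H_0\bigl(1-w(x)\bigr)\ge\tfrac\lambda2(x_1-x),\qquad x_1-x_0\le2H/\lambda.
\]
Let $\ell(s)$ be the measure of $\{|\tau|>s\}\cap(x_0,x_1)$. The integral of $v$ over this set is at least $\lambda\ell(s)^2/4$. Since $\tau\Phi(\tau)\ge\int_0^{|\tau|}\Phi$, we obtain
\[
D\ge\frac\lambda4\int_0^\infty\Phi(s)\ell(s)^2\,ds,\qquad\int_{\lambda^3/8H}^\infty\ell(s)\,ds\ge\frac{\lambda^2}2-\frac{\lambda^3}{8H}\cdot\frac{2H}\lambda=\frac{\lambda^2}4.
\]
The Cauchy--Schwarz inequality gives the claim.

\step{(ii)} We may assume $v'(x)\ne0$ and $v(x)<H$. Starting at $x$, move in the direction in which $v$ increases until $v'=0$ or $v=H$. Integrate the last identity in \eqref{eq:P} along this interval and multiply by $v(x)$. The second assertion follows as $H\to\infty$.
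\end{proof}

\subsection{A Time-Discrete Problem and Uniform A-Priori Bounds}
In the rest of this section, constants may depend on $u_0$ and $\Phi$. We use a minimising-movement scheme as in \cite{GJL}, with an obstacle in place of their singular potential. Let $\Psi(\tau)=\int_0^\tau\Phi$. Its convex conjugate $\Psi^*$ is finite because $\Phi$ is unbounded.

Fix $0<h<\sigma<1$ and put $u^0=u_0+\sigma$. Given $w=u^{k-1}$, minimise
\[
E[w-hj']+h\int_\Omega w\,\Psi^*(j/w^2)\,dx\qquad\text{over }j\in H^2(\Omega)\cap H^1_0(\Omega)\text{ with }w-hj'\ge\sigma.
\]
The functional is convex, continuous and coercive. Let $j^k$ be its minimiser and $u^k=w-h(j^k)'$. By the sum rule for subdifferentials there is $\tau^k\in L_\infty(\Omega)$ with $j^k=w^2\Phi(\tau^k)$ such that, for a primitive $p$ of $\tau^k/w$,
\begin{equation}\label{eq:VI}
\int_\Omega(u^k)'(v-u^k)'+p\,(v-u^k)\,dx\ge0
\end{equation}
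for all $v\in H^1(\Omega)$ with $v\ge\sigma$ and mass $1+\sigma$. The choice $v=w$ gives
\begin{equation}\label{eq:discrete}
E[u^k]+h\int_\Omega w\,\tau^k\Phi(\tau^k)\,dx\le E[u^{k-1}].
\end{equation}
The set $\{u^k>\sigma\}$ is not empty, so the multiplier of the mass constraint can be absorbed into $p$. Then \eqref{eq:VI} says that $(u^k)''\le p$ on $\R$, with equality on $\{u^k>\sigma\}$. Hence $\tau^k=w(u^k)'''$ on this set. Moreover, $u^k$ is semiconcave and therefore differentiable at its minima, so $u^k\in C^1(\R)$.

For $t\in((k-1)h,kh]$ set $(u^\sigma,w^\sigma,\tau^\sigma,j^\sigma)(t)=(u^k,u^{k-1},\tau^k,j^k)$, and let $D^\sigma(t)$ be the integral in \eqref{eq:discrete}. Then $u^\sigma$ is bounded in $L_\infty((0,\infty);H^1(\Omega))$ and $\int_0^\infty D^\sigma\,dt\le E[u_0]$. By \eqref{eq:flux},
\[
\int_s^t\int_\Omega|j^\sigma|\,dx\,dt'\le C\bigl(\Phi(\lambda)(t-s)+\lambda^{-1}\bigr),\qquad\lambda>0.
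\]
Together with the $H^1$-bound, this bounds $\|u^k-u^l\|_{L_\infty}$ by a function of $|k-l|h$ that tends to zero at the origin and does not depend on $\sigma$ or $h$. We can therefore choose $h=h(\sigma)$ so small that $|u^\sigma-w^\sigma|\le\sigma/2$. Along a sequence $\sigma\searrow0$, both $u^\sigma$ and $w^\sigma$ converge locally uniformly to a continuous function $u\ge0$ with $u(0)=u_0$.

\begin{lemma}[Limit flux]\label{lem:limit}
We have $u_{xxx}\in L_{1,\loc}(\{u>0\})$ and $j^\sigma\rightharpoonup u^2\Phi(\tau)$ weakly in $L_{1,\loc}$. Moreover, $\int_s^tD\,dt'\le\liminf_{\sigma\searrow0}\int_s^tD^\sigma\,dt'$ for $0\le s<t$.
\end{lemma}

The proof is given in the appendix.

\subsection{Proof of Theorem \ref{thm:existence}}
By Lemma~\ref{lem:limit} and \eqref{eq:discrete}, $u$ is a weak solution and satisfies \eqref{eq:EDI} with $s=0$. It remains to prove admissibility when \eqref{eq:D} holds.

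By Helly's theorem we may assume that $E[u^\sigma](t)$ converges for every $t$. By Fatou's lemma, for almost every $t$ there is a further subsequence along which $D^\sigma(t)$ is bounded. Since $w^\sigma\ge u^\sigma/2$, the dissipation of $u^\sigma(t)$ in the sense of Lemma~\ref{lem:slope}, taken for the law $\Phi(\cdot/2)$, is at most $4D^\sigma(t)$. Part (i) of that lemma shows that $P_-$ is bounded, and that its supremum over $\{\sigma<u^\sigma(t)\le H\}$ tends to zero with $H$, uniformly along the subsequence. Part (ii) then gives
\[
|u^\sigma_x(t,x)|\le\varpi\bigl(u^\sigma(t,x)\bigr)
\]
with a continuous function $\varpi$, independent of $\sigma$, such that $\varpi(0)=0$. On compact subsets of $\{u(t)>0\}$ the functions $u^\sigma(t)$ are bounded in $W^3_1$. Consequently $u^\sigma_x(t)$ converges uniformly on $\R$. Thus $u(t)\in C^1(\R)$ and $\lim E[u^\sigma](t)=E[u](t)$ for almost every $t$. Passing to the limit in \eqref{eq:discrete} yields \eqref{eq:EDI} for almost every $s$.\qed

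%=====================================================================
\section{Differential Inequality for the Energy -- Levelling under Condition (D)}\label{sec:decay}

As in \cite{JLN}, we bound the dissipation from below by a function of the energy. Lemma~\ref{lem:slope} allows us to do so without a lower bound on the film height.

\begin{theorem}[Levelling time]\label{thm:levelling}
There is an absolute constant $C_0$ with the following property. If \eqref{eq:D} holds, $u$ is admissible and $a\ge0$, then $\|u_x(t)\|_{L_2(\Omega)}\le a$ for all $t\ge C_0I(a/C_0)$.
\end{theorem}

\begin{proof}
Let $b(t)$ be the essential infimum of $\|u_x(s)\|_{L_2(\Omega)}$ over $0<s<t$. By \eqref{eq:EDI}, this non-increasing function satisfies $b(t)\ge\|u_x(t)\|_{L_2(\Omega)}$, with equality almost everywhere, and $bb'\le-D$ almost everywhere.

Suppose first that $b\ge\frac12$. Then $u\le1+b\le3b$, and by Lemma~\ref{lem:slope} (ii) there is a point where $P\le-b^2/4$. Lemma~\ref{lem:slope} (i) gives
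\[
b'\le-\frac{c\,b^4}{I(b^2/192)}.
\]
Suppose next that $b<\frac12$. Then $u\ge\frac12$, and the boundary condition gives $b\le\int_\Omega|u_{xxx}|\,dx\le2\int_\Omega|\tau|\,dx$. The integral of $|\tau|$ over $\Omega\cap\{|\tau|>b/4\}$ is therefore at least $b/4$. Hence $D\ge\frac b8\Phi(b/4)$ and
\begin{equation}\label{eq:small}
b'\le-\tfrac18\Phi(b/4).
\end{equation}
If $b(t)>a$, integration of these two inequalities gives
\[
t\le C\,I(a/384)\int_{1/2}^\infty b^{-4}\,db+32\,I(a/4).
\]
This proves the theorem for a sufficiently large $C_0$.
\end{proof}

%=====================================================================
\section{Rigidity of Wedges and Droplets}\label{sec:rigidity}

In this section $u$ is an admissible solution. We use neither \eqref{eq:EDI} nor the sign of $j$, so all results hold equally after a reversal of time or a reflection in space.

\subsection{Regions of Comparable Height}
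Where the height varies by a bounded factor, any change of shape other than the addition of a parabola costs energy.

\begin{lemma}\label{lem:block}
Let $0<h\le u\le Kh$ on a compact rectangle $J\times B$. Then $[u]_B^2$ is absolutely continuous on $J$, and
\[
\Bigl|\frac d{dt}[u]_B^2\Bigr|\le4K^2D_B,\qquad\dist_B(u)\int_B|j|\,dx\le2K^2|B|^3D_B
\]
almost everywhere. Moreover, $[u(t_2)-u(t_1)]_B^2\le8K^2\,\Dcal(J\times B)$ for $t_1,t_2\in J$.
\end{lemma}

\begin{proof}
For an interval $Q\subset B$, inequality \eqref{eq:mono} gives
\[
\int_Q|j|\,dx\int_Q|u_{xxx}|\,dx\le K^2h\int_Q|\Phi(\tau)|\,dx\int_Q|\tau|\,dx\le2K^2|Q|D_B.
\]
With $Q=B$ this proves the second estimate. Let $\eta\in\Tcal_0(Q)$ and $f(t)=|Q|^{-1/2}\int u\eta\,dx$. Then $|f|\le|Q|^{3/2}\int_Q|u_{xxx}|$ and $|f'|\le|Q|^{-5/2}\int_Q|j|$. So the derivatives of $f^2$ and of $f|f|$ are bounded by $4K^2D_B$. The remaining claims follow by taking the supremum over $Q$ and $\eta$, since $|f_1-f_2|^2\le2\bigl|f_1|f_1|-f_2|f_2|\bigr|$ for all real $f_1,f_2$.
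\end{proof}

\subsection{The Cost of Moving an Edge}
Write $B(a,r)=[a+r/4,a+3r]$. We call $v$ a \textbf{$\delta$-wedge at $(a,r)$ with slope $S>0$} if
\[
|v(x)-S(x-a)|\le\delta Sr,\qquad x\in B(a,r).
\]
Nothing is assumed about $v$ near $a$ itself. To locate the edge we extrapolate. Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$ and $\int y^i\chi\,dy=0$ for $i=1,2,3$, and set
\[
A_rv(z)=\int v(z+ry)\chi(y)\,dy.
\]
The operator $A_r$ reproduces cubic polynomials. If $v$ is a $\delta$-wedge and $\delta$ is small, then $A_rv$ has exactly one zero $z$ with $|z-a|\le r/16$, and
\begin{equation}\label{eq:top}
|z-a|\le C\delta r,\qquad|(A_rv)'(z)-S|+r|(A_rv)''(z)|\le C\delta S.
\end{equation}

\begin{proposition}[Edge estimate]\label{prop:edge}
There are absolute constants $\delta_0,\eps_0>0$ with the following property. Suppose that, for every $t\in J=[t_1,t_2]$, the function $u(t)$ is a $\delta_0$-wedge at $(a,r)$ with slope in $[S_-,S_+]\subset(0,\infty)$. Let $z(t)$ be the above zero of $A_ru(t)$, and let $m(t)=A_rM(t)(z(t))$. Then, for $0<\eps\le\eps_0$,
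\[
\frac{|z(t_2)-z(t_1)|}{r}+\frac{|m(t_2)-m(t_1)|}{S_+r^2}\le C\eps+C_\eps\,\frac{\Dcal\bigl(J\times[a-r,a+5r]\bigr)}{S_-^2\,r},
\]
where $C_\eps$ depends only on $\eps$.
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}r$. We construct relatively open sets $J=O_0\supset O_1\supset\cdots$ and functions $z_k$ on $O_k$, starting from $z_0=z$. At a time in $O_k$, let $q_k$ be the second-order Taylor polynomial of $A_{r_k}u$ at $z_k$, and put
\[
s_k=q_k'(z_k),\quad m_k=A_{r_k}M(z_k),\quad K_k=z_k+[r_k,2r_k],\quad V_k=z_k+[r_k/8,4r_k].
\]
The construction preserves the properties
\begin{equation}\label{eq:H}
q_k(z_k)=0,\quad|s_k-s_0|\le\frac{s_0}2,\quad r_k|q_k''|\le\frac{s_0}{100},\quad\frac1{100}\le\frac u{s_0r_k}\le100\ \text{ on }K_k.
\end{equation}
For $k=0$ they follow from \eqref{eq:top} if $\delta_0$ is small.

\step{(i) Passing to the next scale.} Assume \eqref{eq:H}. Let $W$ be an interval with $K_k\subset W\subset V_k$ and put $\theta=\dist_W(u)/(s_0r_k)$. The map $u|_{K_k}\mapsto q_k$ is a bounded projection onto the quadratic polynomials, and $0.06\le q_k/(s_0r_k)\le6.1$ on $V_k$. Hence there is an absolute $\theta_0>0$ such that $\theta\le\theta_0$ implies
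\begin{equation}\label{eq:fit}
|u-q_k|\le C\theta s_0r_k\quad\text{and}\quad\frac1{20}\le\frac u{s_0r_k}\le7\qquad\text{on }W.
\end{equation}
Suppose in addition that $W=B(b,r_k)$ with $|b-z_k|\le r_k/16$, and that $|s_k-s_0|\le s_0/4$. For $|y-z_k|\le r_k/16$, the value $A_{r_{k+1}}u(y)$ depends only on $u|_W$. Therefore
\[
\bigl|\partial_y^i(A_{r_{k+1}}u-q_k)(y)\bigr|\le C\theta s_0r_k^{1-i},\qquad i=0,1,2.
\]
If $\theta_0$ is small, $A_{r_{k+1}}u$ has exactly one zero $z_{k+1}$ in this range, \eqref{eq:H} holds for $k+1$, and
\begin{equation}\label{eq:increment}
\frac{|z_{k+1}-z_k|}{r_k}+\frac{|s_{k+1}-s_k|}{s_0}+\frac{|m_{k+1}-m_k|}{s_0r_k^2}\le C\theta.
\end{equation}
For the last term we used that, on $W$, the function $M$ differs by at most $C\theta s_0r_k^2$ from a primitive of $q_k$.

\step{(ii) The weights.} On $O_k$ define
\[
\gamma_k=\sup_{b\in\R}\gamma_{k,b},\qquad\gamma_{k,b}=\Bigl(1-\frac{16|b-z_k|}{r_k}-\frac{4|s_k-s_0|}{s_0}-\frac{[u]_{B(b,r_k)}^2}{\eps^2s_0^2r_k}\Bigr)_+.
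\]
Put $g_0=1$. Let $g_{k+1}=\min\{g_k,\gamma_k\}$ on $O_k$ and $g_{k+1}=0$ elsewhere, and set $O_{k+1}=\{g_{k+1}>0\}$. If $\gamma_{k,b}>0$, then by Lemma~\ref{lem:campanato} step (i) applies to $W=B(b,r_k)$ with $\theta\le C\eps\le\theta_0$. This defines $z_{k+1}$ on $O_{k+1}$. The continuity of $g_{k+1}$ is checked in step (iv).

\step{(iii) The force at scale $r_k$.} At a time in $O_k$, let $W_k$ be the largest interval with $K_k\subset W_k\subset V_k$ on which $\frac1{100}\le u/(s_0r_k)\le100$. Set
\[
F_k=\frac1{s_0^2}\int_{W_k}|\tau|\,dx,\qquad\phi_k=\frac1{r_k}\int_{W_k}|\Phi(\tau)|\,dx,\qquad D_k=D_{W_k},
\]
and $F_{-1}=0$. Below, sums at a given time run over those $k$ for which this time lies in $O_k$. The intervals $W_k$ lie in $[a-r,a+5r]$, and their overlap is bounded because $u$ is comparable to $s_0r_k$ on $W_k$. Together with \eqref{eq:mono}, this gives
\begin{equation}\label{eq:key}
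\sum_kD_k\le CD_{[a-r,a+5r]},\qquad s_0r_k\,\phi_iF_k\le\frac C{s_0^2}\Bigl(\frac{r_k^2}{r_i^2}D_i+D_k\Bigr).
\end{equation}

By Lemma~\ref{lem:campanato}, $\dist_{W_k}(u)\le CF_ks_0r_k$. If $\gamma_{k,b}>0$, then $B(b,r_k)\subset W_k$ by \eqref{eq:fit}. Hence
\begin{equation}\label{eq:theta}
\text{on }O_{k+1},\text{ estimate \eqref{eq:increment} holds with }\theta\le C\min\{\eps,F_k\}.
\end{equation}
If $F_k$ is below a small absolute constant, then \eqref{eq:fit} holds on $W_k$, and maximality forces $W_k=V_k$. In that case $[u]_{V_k}^2\le CF_k^2s_0^2r_k$. Taking $b=z_k$, we find that, whatever the size of $F_k$,
\[
\gamma_k\ge1-4|s_k-s_0|/s_0-C_\eps F_k.
\]
On the other hand, $g_k\le\gamma_{k-1}\le1-4|s_{k-1}-s_0|/s_0$ on $O_k$ for $k\ge1$. With \eqref{eq:theta} we conclude that
\begin{equation}\label{eq:weights}
0\le g_k-g_{k+1}\le C_\eps(F_{k-1}+F_k)\qquad\text{on }O_k.
\end{equation}

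\step{(iv) Time derivatives.} Since $u_t=-j_x$, the map $t\mapsto A_{r_k}u(t)$ is absolutely continuous with values in $C^3$. The zero $z_k$ is simple, so $z_k$, $s_k$ and $m_k$ are locally absolutely continuous on $O_k$. We have $s_k\dot z_k=(A_{r_k}j)'(z_k)$, $\dot s_k=q_k''\dot z_k-(A_{r_k}j)''(z_k)$ and $\dot m_k=-A_{r_k}j(z_k)$. Thus
\begin{equation}\label{eq:speeds}
\frac{|\dot z_k|}{r_k}+\frac{|\dot s_k|}{s_0}+\frac{|\dot m_k|}{s_0r_k^2}\le Cs_0\phi_k.
\end{equation}
The function $\gamma_{k,b}$ is non-negative and upper semicontinuous, hence continuous at its zeros. Near a time at which it is positive, \eqref{eq:fit} allows us to apply Lemma~\ref{lem:block} on $B(b,r_k)$. So $\gamma_{k,b}$ is locally absolutely continuous on $O_k$, with
\[
|\dot\gamma_{k,b}|\le C_\eps\Bigl(s_0\phi_0+s_0\phi_k+\frac{D_k}{s_0^2r_k}\Bigr).
\]
The right-hand side is integrable over $O_k$ and does not depend on $b$, so the same statement holds for $\gamma_k$. It follows that $g_{k+1}$ is continuous on $J$, that $O_{k+1}$ is relatively open, and that
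\begin{equation}\label{eq:gdot}
|\dot g_{k+1}|\le C_\eps\max_{i\le k}\Bigl(s_0\phi_i+\frac{D_i}{s_0^2r_i}\Bigr)\qquad\text{on }O_{k+1}.
\end{equation}

\step{(v) The corrected edge.} For $N\ge1$ set
\[
Y_N=z_0+\sum_{k<N}g_{k+1}(z_{k+1}-z_k),\qquad Z_N=m_0+\sum_{k<N}g_{k+1}(m_{k+1}-m_k).
\]
Each summand, extended by zero outside $O_{k+1}$, is continuous and has an integrable derivative on $O_{k+1}$. It is therefore absolutely continuous on $J$. By \eqref{eq:theta},
\begin{equation}\label{eq:close}
|Y_N-z|\le C\eps r,\qquad|Z_N-m|\le C\eps S_+r^2.
\end{equation}
Summation by parts gives
\[
\dot Y_N=\sum_{k<N}(g_k-g_{k+1})\dot z_k+\sum_{k<N}\dot g_{k+1}(z_{k+1}-z_k)+g_N\dot z_N.
\]
By \eqref{eq:weights}, \eqref{eq:speeds} and \eqref{eq:key}, the first sum is bounded by $C_\eps s_0^{-2}\sum_kD_k$. By \eqref{eq:gdot}, \eqref{eq:theta} and \eqref{eq:key}, the $k$-th term of the second sum is bounded by
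\[
C_\eps\max_{i\le k}\Bigl(s_0r_k\phi_iF_k+\frac{r_k}{r_i}\frac{D_i}{s_0^2}\Bigr)\le\frac{C_\eps}{s_0^2}\sum_{i\le k}2^{i-k}D_i.
\]
For $\dot Z_N$ every term carries an additional factor $s_0r_k\le CS_+r$. Altogether,
\begin{equation}\label{eq:variation}
\int_J\Bigl(|\dot Y_N|+\frac{|\dot Z_N|}{S_+r}\Bigr)dt\le\frac{C_\eps}{S_-^2}\,\Dcal\bigl(J\times[a-r,a+5r]\bigr)+CR_N,\qquad R_N=\int_{O_N}s_0r_N\phi_N\,dt.
\end{equation}
In view of \eqref{eq:close} and \eqref{eq:variation}, it remains to show that $\liminf_{N\to\infty}R_N=0$.

\step{(vi) The tip of the wedge.} In this step constants may depend on $S_\pm$. The function
\[
\beta(\lambda)=\int_J\int_{a-r}^{a+5r}u\,|\Phi(\tau)|\,\mathbf 1_{\{|\tau|>\lambda\}}\,dx\,dt
\]
is non-increasing, and $\int_0^\infty\beta\,d\lambda=\Dcal(J\times[a-r,a+5r])<\infty$. For every $\lambda>0$,
\begin{equation}\label{eq:remainder}
R_N\le C\Bigl(|O_N|\,r_N\Phi(\lambda)+\frac{\beta(\lambda)}{r_N}\Bigr).
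\end{equation}

Suppose that \eqref{eq:D} fails. Then, for every $\eta>0$, there are arbitrarily large $\lambda$ with $\beta(\lambda)\Phi(\lambda)\le\eta^2$. Choosing $r_N$ within a factor two of $\eta/\Phi(\lambda)$ gives $R_N\le C(|J|+1)\eta$.

Suppose that \eqref{eq:D} holds. Consider a time in $O_N$ and let $k=N-1$. On $z_k+[r_k/2,5r_k/2]$ we have $|u-q_k|\le C\eps s_0r_k$ with an absolute constant, and $(\sqrt{q_k})''=-s_k^2/4q_k^{3/2}$. If $\eps_0$ is small, the second difference of $\sqrt u$ with step $r_k$ on this interval is thus at most $-c\sqrt{s_0r_k}$. By \eqref{eq:P}, there is a point where $P\le-c$ and $u\le Cr_N$. Since $u(t)\in C^1(\R)$, Lemma~\ref{lem:slope} (i) yields $1\le CD(t)I(c_1/r_N)$ for large $N$ and almost every $t\in O_N$, with some $c_1>0$. Hence
\[
|O_N|\le C\,I(c_1/r_N)\int_{O_N}D\,dt.
\]
In particular $|O_N|\to0$, and so $\int_{O_N}D\,dt\to0$. Given a large $\Lambda$, the definition of $I$ provides $\lambda\ge\Lambda$ with $\beta(\lambda)\Phi(\lambda)I(\Lambda)\le\int_\Lambda^\infty\beta$. Let $N$ be the smallest index for which $r_N\le c_1/\Lambda$ and $r_N\le1/(\Phi(\lambda)I(\Lambda))$. Then \eqref{eq:remainder} gives
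\[
R_N\le C\Bigl(\int_{O_N}D\,dt+\Lambda\beta(\Lambda)+\int_\Lambda^\infty\beta\,d\lambda\Bigr),
\]
which tends to zero as $\Lambda\to\infty$.
\end{proof}

\subsection{Droplets Neither Drift nor Leak}
A parabolic droplet is determined by its two edges and its mass, and Proposition~\ref{prop:edge} controls all three. The length of the time interval plays no role.

\begin{corollary}\label{cor:droplet}
Let $u_n$ be admissible solutions for laws $\Phi_n$, with dissipation $\Dcal_n$. Let $J_n$ be compact time intervals, $t_n\in J_n$, and $v_n(t,\xi)=u_n(t,y_n+\ell_n\xi)/H_n$ with $\ell_n,H_n>0$. Assume that
\[
\ell_nH_n^{-2}\,\Dcal_n\bigl(J_n\times[y_n-2\ell_n,y_n+2\ell_n]\bigr)\longrightarrow0
\]
and that $v_n(t_n,\xi)\to q(\xi)=1-\xi^2$ locally uniformly in $(-1,1)$. Then $\sup_{t\in J_n}|v_n(t,\xi)-q(\xi)|\to0$ locally uniformly in $(-1,1)$.
\end{corollary}

\begin{proof}
Let $0<r\le\delta_0/9$ and $B=[-1+r/4,1-r/4]$. Then $q$ is a $\delta_0/2$-wedge at $(-1,r)$ with slope $2$. Let $\eta>0$ be so small that every $v$ with $\|v-q\|_{L_\infty(B)}\le\eta$ satisfies $v\ge q/2$ on $B$ and is, together with its mirror image, a $\delta_0$-wedge at $(-1,r)$ with slope $2$.

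If the claim fails, then for some such $r$ and $\eta$, and along a subsequence, there is a time $t_n'\in J_n$ closest to $t_n$ at which $\|v_n-q\|_{L_\infty(B)}=\eta$. We apply the preceding results between $t_n$ and $t_n'$. By Lemmas~\ref{lem:block} and~\ref{lem:campanato}, a subsequence of $v_n(t_n')$ converges uniformly on $B$ to a quadratic polynomial $\tilde q$, and $\|\tilde q-q\|_{L_\infty(B)}=\eta$. Now use Proposition~\ref{prop:edge} at both edges, letting first $n\to\infty$ and then $\eps\to0$. The estimate for $z$ gives $\tilde q(\pm1)=0$. The difference between the values of $m$ at the two edges depends only on $v_n|_B$, and for a parabola it equals the mass between the zeros. So the estimate for $m$ gives $\int_{-1}^1\tilde q=\int_{-1}^1q$. Hence $\tilde q=q$, a contradiction.
\end{proof}

%=====================================================================
\section{Arbitrary Fluids -- Convergence to a Single Steady State}\label{sec:convergence}

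\begin{theorem}[Convergence]\label{thm:convergence}
Every admissible solution converges uniformly, as $t\to\infty$, to a steady state $u_\infty$. If $\tau_*=0$ and $u_\infty\equiv1$, then there is $t_0\ge0$ such that, for $0\le a\le\frac12$,
\[
\|u_x(t)\|_{L_2(\Omega)}\le a\qquad\text{for all }t\ge t_0+32\int_{a/4}^{1/8}\frac{d\tau}{\Phi(\tau)}.
\]
\end{theorem}

\begin{proof}
The orbit is bounded in $H^1(\Omega)$ and hence precompact in $C(\bar\Omega)$. Choose Lebesgue points $t_n\to\infty$ of $E[u]$ such that $u(t_n)\in W^3_{1,\loc}(\{u(t_n)>0\})$, $D(t_n)\to0$, and $u(t_n)$ converges uniformly to some $u_\infty$. On compact subsets of $\{u_\infty>0\}$ we have $(|\tau(t_n)|-\tau_*)_+\to0$ in $L_1$. Therefore $u_\infty$ is a steady state.

\step{The case $\tau_*>0$.} Here $\int_\Omega|j|\,dx\le\tau_*^{-1}\|u\|_{L_\infty}D$ is integrable over $(0,\infty)$. Hence $M(t)$ converges in $L_1(\Omega)$, and the orbit has only one limit point.

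\step{The case $\tau_*=0$, $u_\infty\not\equiv1$.} Each component of $\{u_\infty>0\}$ carries a parabolic droplet. Apply Corollary~\ref{cor:droplet} to it with $u_n=u$ and $J_n=[t_n,T_n]$, where $T_n>t_n$ is arbitrary. We find that $u(t)\to u_\infty$ pointwise on $\{u_\infty>0\}$. Any limit point of the orbit thus lies above $u_\infty$. It has the same mass, so it equals $u_\infty$.

\step{The case $\tau_*=0$, $u_\infty\equiv1$.} Now $\|u_x(t_n)\|_{L_2(\Omega)}\le\|u_{xxx}(t_n)\|_{L_1(\Omega)}\to0$. Let $t_0$ be one of the $t_n$ for which this is less than $\frac12$. As long as $u$ is positive, Lemma~\ref{lem:chain} and \eqref{eq:mono} give $\frac d{dt}E[u]=-D$ in the sense of distributions. So $u\ge\frac12$ for all $t\ge t_0$, and \eqref{eq:small} holds from $t_0$ on. Integrating it completes the proof.
\end{proof}

\begin{remark}
A non-negative function of unit mass that has a zero satisfies $E\ge\frac32$. So if $\tau_*=0$ and $E[u_0]<\frac32$, the solution of Theorem~\ref{thm:existence} converges to the flat film. For power laws, convergence below the energy of the parabola $\frac32(1-x^2)$ is due to \cite{GJL}. Theorem~\ref{thm:convergence} then gives the finite-time, polynomial and exponential rates of \cite{JLN} as three values of one integral.
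\end{remark}

%=====================================================================
\section{The Wetting Time and the No-Slip Paradox}\label{sec:paradox}

\begin{theorem}[Wetting time]\label{thm:wetting}
Let $u$ be admissible, with $\sup_tE[u](t)+\int_0^\infty D\,dt\le E_0$. Let $t_1,t_2\ge0$ and $L,m>0$. Suppose that $u(t_1)=0$ on $U=(b_1-3L,b_2+3L)$ and that $\int_{b_1}^{b_2}u(t_2)\,dx\ge m$. Then
\[
|t_2-t_1|\ge I(C)/C,
\]
where $C$ depends only on $E_0$, $L$ and $m$.
\end{theorem}

The two times may be in either order. If a point belongs to $\supp u(t_2)$ but not to $\supp u(t_1)$, the theorem applies to a small interval around it. This gives the following consequence.

\begin{corollary}[No-slip paradox]\label{cor:paradox}
If \eqref{eq:D} fails, every weak solution satisfies $\supp u(t)=\supp u_0$ for all $t\ge0$.
\end{corollary}

As in \cite{KRV}, the final contradiction comes from the cost of transporting fluid at small height. The task is to show that the fluid does travel at small height, rather than in steep fronts or narrow droplets. We use Section~\ref{sec:rigidity} to exclude these at most points.

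The direction of time plays no role below, so we take $t_1=0$ and $t_2=T>0$. We subtract a constant from $M$ so that $M(0)=0$ on $U$. Note that $u\le1+\sqrt{2E_0}$. Since $|U|\le2$, the measure $\nu(B)=\Dcal([0,T]\times B)$ satisfies $\nu(U)\le2E_0$. Call a point $x\in[b_1-2L,b_2+2L]$ \textbf{good} if
\begin{equation}\label{eq:good}
\nu([x-\rho,x+\rho])\le C_1\rho\qquad\text{for all }0<\rho<L.
\end{equation}
By the Hardy--Littlewood maximal inequality we can fix $C_1=C_1(E_0,L)$ such that the points of this interval that are not good have measure at most $L/2$.

\subsection{The Profile Near a Good Point}

\begin{lemma}\label{lem:parabola}
Let $B\subset U$ be a compact interval and $t\le T$. If $0<h\le u(t)\le Kh$ on $B$, then $\dist_B(u(t))\le C_K\sqrt{|B|\nu(B)}$.
\end{lemma}

\begin{proof}
Constants depend on $K$ only. Put $\omega=\sqrt{|B|\nu(B)}$ and $d=\dist_B(u(t))\le Kh$. Since $u(0)=0$ on $B$, there is a last time $s<t$ at which the inequality $h/2<u<2Kh$ fails somewhere on $B$. By Lemmas~\ref{lem:block} and~\ref{lem:campanato}, $\dist_B(u)\ge d-C\omega$ on $[s,t]$. We may assume that $d>2C\omega$. Then Lemma~\ref{lem:block} gives $\int_s^t\int_B|j|\le C|B|^2\omega^2/d\le C|B|^2\omega$. So $|\int(u(t)-u(s))\eta\,dx|\le C\omega$ for $\eta\in\Tcal(B)$, and Lemma~\ref{lem:campanato} yields
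\[
\frac d{2K}\le\frac h2\le\|u(t)-u(s)\|_{L_\infty(B)}\le C\omega.\qedhere
\]
\end{proof}

\begin{lemma}[Steep fronts are wedges]\label{lem:wedge}
For every $\delta\in(0,1)$ there is $S_\delta=S_\delta(E_0,L)$ with the following property. Let $x$ be good, $t\le T$, $r>0$ and $x-5r\le y_0<y_1\le x+5r$. Suppose that
\[
u(t,y_1)\ge\max\{2u(t,y_0),\,S_\delta r\}.
\]
Then there are $a\in[2y_0-y_1,y_1]$ and $S\ge u(t,y_1)/20r$ such that
\[
|u(t,y)-S(y-a)|\le\delta Sr\qquad\text{for }\delta r\le y-a\le r/\delta.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples, with $\delta$, $E_0$ and $L$ fixed, along which $u(t,y_1)/r\to\infty$. The law $\Phi$ may vary along the sequence. We suppress the index and pass to subsequences freely. Let $\bar y$ be the first point after $y_0$ at which $u(t)$ takes the value $u(t,y_1)$, and let $\bar y-\ell\geq y_0$ be the last point before $\bar y$ at which it takes half this value. Put $f(\rho)=u(t,\bar y+\rho)$. Then
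\[
\ell\le10r,\qquad f(0)/r\to\infty,\qquad f(-\ell)=\tfrac12f(0)\le f\le f(0)\ \text{ on }[-\ell,0].
\]

\step{(i) Blow-up limits are convex parabolas.} Let $\rho,H>0$ be sequences with $H/(\rho+r)\to\infty$. Suppose that $v=f(\rho\,\cdot)/H$ lies between two positive constants on a fixed interval $B_0$. We claim that a subsequence of $v$ converges to a polynomial $q$ of degree at most two, locally uniformly on the component of $\{q>0\}$ that contains $B_0$, and that $q''\ge0$.

Since $u$ is bounded, $\rho+r\to0$. So any fixed interval $B'$ eventually corresponds to an interval $B=\bar y+\rho B'\subset U$, and $|B|\nu(B)/H^2\to0$ by \eqref{eq:good}. Lemma~\ref{lem:parabola} gives convergence to some $q$ on $B_0$. Let $B'\supset B_0$ be a compact interval on which $q>0$. Consider the largest interval between $B_0$ and $B'$ on which $\frac12\min_{B'}q\le v\le2\max_{B'}q$. By Lemma~\ref{lem:parabola}, $v-q$ tends to zero uniformly on it, so eventually it is all of $B'$. Finally, if $q''<0$, then $q$ is a parabolic droplet. By Corollary~\ref{cor:droplet} this droplet is already present at time $0$, which contradicts $u(0)=0$ on $U$.

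With $\rho=\ell$ and $H=f(0)$ we obtain a convex limit $q_0$ with $q_0(-1)=\frac12$ and $q_0(0)=1$. It is increasing on $[0,\infty)$. Fix $K\geq 1$ such that $1.9\le q_0(2\xi)/q_0(\xi)\le4.1$ for $\xi\ge K$, and put $\rho_i=2^iK\ell$ for $i\geq0$.

\step{(ii) From scale $\ell$ to scale $r$.} Call an index $i$ \emph{regular} if
\[
\tfrac12f(\rho_i)\le f\le5f(\rho_i)\ \text{ on }[\rho_i,2\rho_i]\qquad\text{and}\qquad f(2\rho_i)\ge\tfrac32f(\rho_i).
\]
As $f$ is bounded, there is a first index $k$ that is not regular. By the choice of $K$ we have $k\to\infty$, and $f(\rho_i)\ge f(0)$ for $i\le k$.

Let $i\le k$ be any sequence of indices with $i\to\infty$ and $f(\rho_i)/(\rho_i+r)\to\infty$. Step (i) applies with $\rho=\rho_i$ and $H=f(\rho_i)$. The limit is positive on $(0,1]$ and vanishes at $0$, because all smaller indices are regular. Hence
\begin{equation}\label{eq:blowup}
\frac{f(\rho_i\xi)}{f(\rho_i)}\longrightarrow(1-\kappa)\xi+\kappa\xi^2\quad\text{locally uniformly in }(0,\infty),\qquad0\le\kappa\le1.
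\end{equation}
In particular, $i$ is eventually regular. Since $k$ is not, $f(\rho_k)/(\rho_k+r)$ stays bounded, and therefore $\rho_k/r\to\infty$.

Let $i_0$ be the first index with $\rho_{i_0}\ge r$. Then $\rho_{i_0}/r$ is bounded and $k-i_0\to\infty$. The functions $f(\rho_{i_0}\cdot)/f(\rho_{i_0})$ converge to a convex polynomial $q$. If $\ell/r$ has a positive limit, $q$ is a rescaling of $q_0$. If $\ell/r\to0$, it is given by \eqref{eq:blowup}.

\step{(iii) The limit $q$ is affine.} Suppose that $q''>0$. Then there is a fixed $l$ such that each of the indices $i=i_0+l,\,i_0+l+1,\dots$ eventually satisfies
\begin{equation}\label{eq:triple}
f(2\rho_i)\ge3f(\rho_i).
\end{equation}
Let $i\ge i_0+l$ be the first index that violates \eqref{eq:triple} or equals $k$. Then $i-i_0\to\infty$ and $f(\rho_i)/\rho_i\ge f(\rho_{i_0+l})/\rho_{i_0+l}\to\infty$. So \eqref{eq:blowup} holds and $i\ne k$. Since $i-1$ satisfies \eqref{eq:triple}, we get $\kappa\ge\frac23$. Since $i$ does not, we get $\kappa\le\frac12$. This is impossible, and so $q$ is affine.

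If $\ell/r$ has a positive limit, the conclusion of the lemma eventually holds with $a=\bar y-2\ell$ and $S=f(0)/2\ell$. If $\ell/r\to0$, it holds with $a=\bar y$ and $S=f(\rho_{i_0})/\rho_{i_0}$. Both cases contradict the choice of the sequence.
\end{proof}

\subsection{Transport at Small Height}

\begin{lemma}\label{lem:passage}
There is $C_2=C_2(E_0,L)$ with the following property. Let $0<r\le L/10$ and
\[
G_r=\bigl\{(t,y)\in[0,T]\times U;\ u\le C_2r,\ |M|\le C_2r^2\bigr\}.
\]
Suppose that $x_*\in U$ and $t_*\le T$ satisfy $M(t_*,x_*)=r^2$, and that $|M(t,x_*)|\le r^2$ for $t\le t_*$. Then, for every good point $x\ge x_*+3r$,
\[
\iint_{G_r\cap\{|y-x|\le4r\}}|j|\,dy\,dt\ge r^3/C_2.
\]
\end{lemma}

\begin{proof}
We fix a small absolute constant $\delta\ll\min\{\delta_0,\eps_0\}$, then a large $S_0=S_0(E_0,L)\ge\max\{1,S_\delta\}$, and put $S_1=100S_0$. Let $t'$ be the first time at which
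\[
M(t',x)=r^2\qquad\text{or}\qquad\max_{[x,x+r]}u(t')=S_1r.
\]
Since $M$ is non-decreasing in space, $t'\le t_*$, and $|M|\le r^2$ on $[0,t']\times[x_*,x]$. In particular,
\begin{equation}\label{eq:low}
\text{for each }t\le t'\text{ there is }y_0\in[x-r,x]\text{ with }u(t,y_0)\le2r.
\end{equation}

If $M(t',x)=r^2$, then $\int_0^{t'}|j(t,y)|\,dt\ge r^2$ for almost every $y\in[x,x+r]$. The rectangle $[0,t']\times[x,x+r]$ lies in $G_r$ if $C_2\ge S_1+1$, and we are done.

In the other case, we follow the front backwards in time. By \eqref{eq:low} and Lemma~\ref{lem:wedge} there is $a\in[x-3r,x+r]$ such that $u(t')$ is a $C\delta$-wedge at $(a,r)$ with slope $S(t')\ge S_1/40>2S_0$, where
\[
S(t)=u(t,a+r)/r.
\]
Let $[s,t']$ be the maximal interval on which $S(t)\ge S_0$ and $u(t)$ is a $\delta_0$-wedge at $(a,r)$ with slope $S(t)$. Then $s>0$, because $u(0)=0$ on $U$.

We claim that $S(s)=S_0$. Apply Lemma~\ref{lem:wedge} at time $s$ with $y_0=a+r/2$ and $y_1=a+3r/2$, and call the resulting parameters $\tilde a$ and $\tilde S$. Both descriptions of $u(s)$ are valid on $[a+2r,a+3r]$. Comparing them gives $|\tilde S/S(s)-1|\le C\delta_0$ and $|\tilde a-a|\le C\delta_0r$. We may assume $\delta_0$ so small that $C\delta_0\le1/32$. Then $|u(s,y)-\tilde S(y-\tilde a)|\le\delta\tilde Sr$ on all of $B(a,r)$. In the notation of Proposition~\ref{prop:edge},
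\[
|z(s)-\tilde a|+|z(t')-a|\le C\delta r.
\]
That proposition with $\eps=\delta$, together with \eqref{eq:good}, gives
\[
|z(s)-z(t')|\le C\delta r+6C_\delta C_1r/S_0^2\le(C+1)\delta r
\]
if $S_0$ is large. Hence $|\tilde a-a|\le C\delta r$, and $u(s)$ is a $C\delta$-wedge at $(a,r)$ with slope $S(s)$. The constant is absolute, so $C\delta<\delta_0$. By the maximality of $[s,t']$, the claim follows.

Let $s'\in(s,t')$ be the first time with $S(s')=2S_0$, and let $t\in[s,s']$. Then $u(t)\le S_1r$ on $[x,x+r]\cup B(a,r)$. The same bound holds at any point $y_1$ between these two intervals. Indeed, otherwise \eqref{eq:low} and Lemma~\ref{lem:wedge} would give a wedge of slope at least $S_1/20$ with edge in $[x-4r,a+r/4]$, and thus $S(t)\ge S_1/40>2S_0$. Consequently $|M|\le(4S_1+1)r^2$ on $[s,s']\times B(a,r)$, and this rectangle lies in $G_r$ if $C_2\ge4S_1+1$.

Finally, $u(s')-u(s)\ge S_0r/8$ on $B(a,r)$. Testing $u_t+j_x=0$ with a non-negative $\eta\in\Tcal(B(a,r))$ such that $\int\eta\ge c$ gives $\int_s^{s'}\int_{B(a,r)}|j|\ge cr^3$.
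\end{proof}

\subsection{Proof of Theorem \ref{thm:wetting}}
Constants may now depend on $E_0$ and $L$. Let $0<r\le r_0=\min\{L/10,\sqrt{m/2}\}$. Since $M(T,b_2)-M(T,b_1)\ge m$, there is a first time $t_*\le T$ at which $|M(t_*,x_*)|=r^2$ for some $x_*\in[b_1,b_2]$. After a reflection we may assume that $M(t_*,x_*)=r^2$. Lemma~\ref{lem:passage} applies to all good points in $[b_2+L,b_2+2L]$, and these have measure at least $L/2$. Integrating over them, we obtain
\[
\iint_{G_r}|j|\,dy\,dt\ge cr^2.
\]

For an upper bound, put $\beta(\lambda)=\int_0^T\int_Uu|\Phi(\tau)|\mathbf 1_{\{|\tau|>\lambda\}}\,dy\,dt$. This function is non-increasing, with $\int_0^\infty\beta\,d\lambda\le2E_0$. Since $M_x=u$, each time slice of $G_r$ carries mass at most $2C_2r^2$. Therefore, for every $\lambda>0$,
\[
\iint_{G_r}|j|\,dy\,dt\le C_2r\iint_{G_r}u|\Phi(\tau)|\,dy\,dt\le C_2r\bigl(2C_2r^2T\Phi(\lambda)+\beta(\lambda)\bigr).
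\]
The two bounds combine to
\[
1\le C_3\Bigl(rT\Phi(\lambda)+\frac{\beta(\lambda)}r\Bigr),\qquad0<r\le r_0,\ \lambda>0.
\]
Choosing $r$ so that the first term contributes at most $\frac12$, we get
\[
\beta(\lambda)\ge\frac1{2C_3}\min\Bigl\{r_0,\frac1{2C_3T\Phi(\lambda)}\Bigr\}.
\]
As $\beta(\lambda)\le2E_0/\lambda$, the minimum is attained by the second entry whenever $\lambda>\lambda_0=4C_3E_0/r_0$. Integration over $\lambda>\lambda_0$ gives $I(\lambda_0)\le8C_3^2E_0\,T$.\qed

\begin{remark}
When \eqref{eq:D} fails, the proof of Corollary~\ref{cor:paradox} uses periodicity only to bound $u$ and $\nu(U)$. It therefore also applies to bounded weak solutions on the real line with finite energy and dissipation, which is the setting of \cite{KRV}.
\end{remark}

%=====================================================================
\appendix
\section{Proof of Lemma \ref{lem:limit}}

We use a localised monotonicity argument in the spirit of Minty, as is done for power laws in \cite{AG04,GJL}. Without growth conditions, $j$ and $u_{xxx}$ need not lie in dual Lebesgue spaces. The following lemma provides the chain rule nevertheless.

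\begin{lemma}\label{lem:chain}
Let $R=J\times B$ be a compact rectangle. Let $u\in C(R)$, $u_x\in L_2(R)$ and $j,u_{xxx},g\in L_1(R)$ satisfy $u_t+j_x=0$ and
\begin{equation}\label{eq:dom}
|j(t,x)|\,|u_{xxx}(t,y)|\le g(t,x)+g(t,y).
\end{equation}
Then, for every smooth $\zeta$ supported in the interior of $R$,
\begin{equation}\label{eq:chain}
\iint\zeta\,j\,u_{xxx}=\iint\tfrac12\zeta_tu_x^2-j\,(2\zeta_xu_{xx}+\zeta_{xx}u_x).
\end{equation}
\end{lemma}

\begin{proof}
Write $f_\delta$ for the convolution of $f$ in $x$ with an even mollifier of radius $\delta$. The identity holds for $(u_\delta,j_\delta)$. By \eqref{eq:dom}, $|j_\delta(u_\delta)_{xxx}|\le2g_\delta$, and $g_\delta\to g$ in $L_1$ on $\supp\zeta$. So the left-hand side converges. By \eqref{eq:dom} again, $\|j(t)\|_{L_1(B)}\|u(t)\|_{C^2(B)}$ is integrable over $J$. So the right-hand side converges by dominated convergence.
\end{proof}

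For $\delta\le1$ we have $|(u-u_\delta)_x|+|(u-u_\delta)_{xx}|\le2\int_{x-\delta}^{x+\delta}|u_{xxx}|\,dy$. Hence \eqref{eq:dom} also implies, for small $\delta$,
\begin{equation}\label{eq:error}
\iint_{\supp\zeta}|j|\bigl(|(u-u_\delta)_x|+|(u-u_\delta)_{xx}|\bigr)\le8\delta\|g\|_{L_1(R)}.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:limit}}]
\textbf{(i) Weak limits.} By \eqref{eq:flux} and \eqref{eq:discrete}, the fluxes $j^\sigma$ are locally equi-integrable. A subsequence converges weakly in $L_{1,\loc}$ to some $j$. Since $w^\sigma\to0$ locally uniformly on $\{u=0\}$, \eqref{eq:flux} also shows that $j=0$ there.

Let $R\subset\{u>0\}$ be a compact rectangle. For small $\sigma$ we have $\tau^\sigma=w^\sigma u^\sigma_{xxx}$ on $R$, and
\[
\tau^\sigma\Phi(\tau^\sigma)=\Psi(\tau^\sigma)+\Psi^*\bigl(\Phi(\tau^\sigma)\bigr)\quad\text{is bounded in }L_1(R).
\]
As $\Phi$ is unbounded, the $\tau^\sigma$ are equi-integrable on $R$. Therefore $\tau^\sigma\rightharpoonup\tau=uu_{xxx}$ and $\Phi(\tau^\sigma)\rightharpoonup\phi=j/u^2$ in $L_1(R)$. By convexity, for every continuous $\zeta\ge0$,
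\begin{equation}\label{eq:lsc}
\iint_R\zeta u\bigl(\Psi(\tau)+\Psi^*(\phi)\bigr)\le\liminf_{\sigma\searrow0}\iint_R\zeta w^\sigma\tau^\sigma\Phi(\tau^\sigma)=\liminf_{\sigma\searrow0}\iint_R\zeta j^\sigma u^\sigma_{xxx}.
\end{equation}
By Young's inequality, $(u,j)$ satisfies \eqref{eq:dom} with $g=C(\Psi(\tau)+\Psi^*(\phi))$. By \eqref{eq:mono}, $(u^\sigma,j^\sigma)$ satisfies it with $g=C\tau^\sigma\Phi(\tau^\sigma)$.

\step{(ii) Identification of the limit.} Let $\zeta\ge0$ be smooth and supported in the interior of $R$. Test the equation $(u^\sigma-w^\sigma)/h+j^\sigma_x=0$ with $-(\zeta u^\sigma_x)_x$. Since $w^\sigma(t)=u^\sigma(t-h)$, we obtain
\[
\iint\zeta j^\sigma u^\sigma_{xxx}\le\iint\frac{\zeta(t+h)-\zeta(t)}{2h}\,|u^\sigma_x|^2-j^\sigma\bigl(2\zeta_xu^\sigma_{xx}+\zeta_{xx}u^\sigma_x\bigr).
\]
The right-hand side converges to that of \eqref{eq:chain}. Indeed, $u^\sigma_x\to u_x$ in $L_2(R)$, by the inequality $\|f'\|_{L_2}^2\le C\|f\|_{L_\infty}\|f\|_{W^2_1}$. In the remaining terms, \eqref{eq:error} allows us to replace $u^\sigma$ and $u$ by their mollifications with an error $O(\delta)$ that is uniform in $\sigma$. For fixed $\delta$, the derivatives of the mollified functions converge uniformly.

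Now \eqref{eq:lsc} and Lemma~\ref{lem:chain} give
\[
\iint\zeta u\bigl(\Psi(\tau)+\Psi^*(\phi)-\tau\phi\bigr)\le0.
\]
The bracket is non-negative and vanishes only where $\phi=\Phi(\tau)$. Hence $j=u^2\Phi(\tau)$. The lower semicontinuity of the dissipation follows from \eqref{eq:lsc} and a partition of unity on $\{u>0\}$.
\end{proof}

%=====================================================================
\end{document}
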